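\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\frakH}{\mathfrak H}
\newcommand{\calO}{\mathcal O}
\newcommand{\calQ}{\mathcal Q}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\disc}{disc}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Genus 2 curves with real multiplication and a quadric]
{Rational genus 2 curves with real multiplication for discriminant 5,
via a quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}

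\begin{abstract}
Cowan and Martin proved that a norm condition decides which rational
points on the Hilbert modular surface of discriminant 5 come from
rational genus 2 curves. Their proof is a computer-assisted reduction of
Mestre's conic. We give a proof that does not use this conic and can be
checked by hand. The recurrence $X_{i-1}X_{i+1}=1+X_i$ shows that the
sextics defining curves with real multiplication for discriminant 5, in
suitable coordinates, make up the quadric $aa'+bb'=5c^2$, and the norm
condition is read off from this equation. The argument needs no
genericity hypothesis, and it descends the real multiplication together
with the curve.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simple explanation of which genus
2 curves with real multiplication by the golden ratio can be defined
over $\Q$.

Let $k$ be a subfield of $\C$. Put $\phi=\frac{1+\sqrt5}2$,
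$\phi'=\frac{1-\sqrt5}2$ and $\calO=\Z[\phi]$. By an \emph{RM structure}
on a genus 2 curve $C$ we mean an endomorphism $\theta$ of $\Jac(C)$
which is fixed by the Rosati involution and satisfies
$\theta^2=\theta+1$. A curve $C/k$ has \emph{RM-5} if it has an RM
structure defined over $k$.

Elkies and Kumar \cite{EK} found birational coordinates $(m,n)$ on the
corresponding Hilbert modular surface. Write $C_{m,n}$ for the complex
genus 2 curve with these coordinates, whenever there is one (the
formulas are in Section~\ref{sec:coords}). We give a new proof of the
theorem of Cowan and Martin \cite[Theorem~1.1]{CM}, in the following
sharpened form.

\begin{thm}\label{thm:main}
Let $(m,n)$ range over the points of $\Q^2$ for which $C_{m,n}$ exists.
\begin{enumerate}
\item $C_{m,n}$ has a model over $\Q$ with RM-5 if and only if
$m^2-5n^2-5$ is a norm from $\Q(\sqrt5)$.
\item Every genus $2$ curve over $\Q$ with RM-5 is a model of some
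$C_{m,n}$, unless its Igusa--Clebsch invariants have the form
$(8:1:3:s)$.
\item If $m^2-5n^2\ne5$, the $\C$-isomorphism class of $C_{m,n}$
determines $(m,\pm n)$.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:moduli} treats every $k\subseteq\C$ and includes the
exceptional family. Together with Section~\ref{sec:aut}, it recovers the
precise classification in \cite[Theorem~5.1]{CM}. It also shows that
each class on that list contains a curve whose RM is defined over $k$,
which answers a question in \cite[Remark~5.2]{CM}. (Numbered references
to \cite{CM} are to the arXiv version.)

\subsection{Strategy of proof}
Let $\calQ$ be the set of complex binary sextics
\begin{equation}\label{eq:Q}
 f(\xi,\xi')=a\xi^6+2b\xi^5\xi'+10c\xi^3\xi'^3+2b'\xi\xi'^5+a'\xi'^6,
 \qquad aa'+bb'=5c^2.
\end{equation}
A \emph{conjugate pair} over $k$ is a pair $(r+s\sqrt5,r-s\sqrt5)$ with
$r,s\in k$, and a \emph{norm} is an element $r^2-5s^2$ of $k$, possibly
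$0$. Thus $-1$ and $5$ are norms. If $\sqrt5\in k$, then every pair in
$k^2$ is conjugate and every element of $k$ is a norm. Let $\calQ_k$
consist of the $f\in\calQ$ for which $c\in k$ and $(a,a')$ and $(b,b')$
are conjugate pairs.

\begin{thm}\label{thm:model}
Up to $k$-isomorphism, the genus $2$ curves over $k$ with RM-5 are
exactly the curves
\[ Y^2=f(1+\phi X,\,1+\phi'X),\qquad f\in\calQ_k\text{ squarefree}. \]
\end{thm}

To prove this, we construct an RM structure for each squarefree
$f\in\calQ$ from a recurrence of period five. A dimension count shows
that there are no other curves with an RM structure, and passing from
$\C$ to $k$ only requires choosing a basis of differentials.

The norm condition is then visible. Scale $f$ so that $c=1$. A short
computation of invariants shows that the Elkies--Kumar coordinates are
given generically by $m+n\sqrt5=-ab'^2/(a'b)$. Hence
\[ m^2-5n^2-5=bb'-5=-aa'. \]

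\subsection{Earlier work}
The proof in \cite{CM} starts from the moduli computations of Elkies and
Kumar \cite{EK} and Wilson \cite{wilson}. It substitutes these into
Mestre's conic \cite{mestre}, and simplifies the conic by a chain of
changes of variables found with computer algebra. Cowan, Frengley and
Martin \cite{CFM} later automated this kind of reduction and applied it
to more discriminants. They also include an argument of Poonen
\cite[Proposition~3.1]{CFM}, which uses the two eigendifferentials of the
RM to show that the obstruction is given by some norm condition, without
determining which one.

We take from Poonen the idea of using the eigendifferentials. The
five-term shape of \eqref{eq:Q} is also known. Kumar and Mukamel
\cite[Section~6]{KM} obtained a generic family of this shape by
normalizing the eigendifferentials, and certified its RM by computer.
Another such family appears in \cite[Proposition~6.3]{CM} as a
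consequence of the conic reduction, and it is what suggested
\eqref{eq:Q} to us. The correspondence in Section~\ref{sec:five} is the
one that underlies Humbert's Poncelet pentagons and Mestre's family
\cite{mestre:family}, written in convenient coordinates. Our
contribution is a direct proof that \eqref{eq:Q} describes all curves
with RM-5, and the deduction of the moduli theorem from this.

None of the results just described is used in the proofs. We rely only
on the classical facts stated in Section~\ref{sec:moduli} and at the
start of Section~\ref{sec:aut}.

\section{Moduli spaces}\label{sec:moduli}

For a binary sextic $f$ we abbreviate $f(x,1)$ to $f(x)$. If the form
$f$ is squarefree, $C_f$ denotes the genus 2 curve $y^2=f(x)$.

\subsection{Jacobians and the Hilbert modular surface}\label{sec:facts}
We need the following standard facts.

\begin{enumerate}
\item[(F1)] An endomorphism of $\Jac(C)$ is determined by its action on
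$H^0(C,\Omega^1)$. So if $C$ and this action are defined over $k$, the
endomorphism is too. A curve in $C\times C$ induces an endomorphism,
which acts on differentials by summing over fibers. Exchanging the two
factors corresponds to the Rosati involution \cite[Section~11.5]{BL}.

\item[(F2)] The divisors of the six odd theta functions on $\Jac(C)$ are
the images of the embeddings $P\mapsto[P-W]$, where $W$ runs over the
Weierstrass points \cite[Chapter~IIIa]{mumford}.

\item[(F3)] Every principally polarized complex abelian surface with a
Rosati-invariant action of $\calO$ is isomorphic to some
\[ A_\tau=\C^2/\{(\alpha\tau_1+\beta,\ \alpha'\tau_2+\beta'):
 \alpha\in\calO,\ \beta\in\tfrac1{\sqrt5}\calO\},
 \qquad \tau\in\frakH^2, \]
with its standard polarization and with $\phi$ acting as
$\mathrm{diag}(\phi,\phi')$ \cite[Section~IX.1]{vdG}. Here $\frakH$ is
the upper half plane and primes denote Galois conjugates. The six odd
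theta functions of $A_\tau$ depend holomorphically on $\tau$.
\end{enumerate}

\subsection{Igusa--Clebsch invariants}\label{sec:IC}
Two curves $C_f$ are isomorphic over $\C$ exactly when their invariants
$(I_2:I_4:I_6:I_{10})\in\PP^3_{1,2,3,5}$ agree, and every point with
$I_{10}\ne0$ occurs \cite{igusa}. We recall the definition, normalized
as in \cite{mestre}. Write $f=\sum\binom6j\alpha_jx^{6-j}$ and
$F_j=\alpha_jx^2+2\alpha_{j+1}x+\alpha_{j+2}$. The fourth transvectant
of $f$ is
\[ (f,f)_4=2(F_0F_4-4F_1F_3+3F_2^2)=\textstyle\sum\binom4je_jx^{4-j}. \]
The first three Clebsch invariants are
\begin{align*}
\mathsf A&=2(\alpha_0\alpha_6-6\alpha_1\alpha_5+15\alpha_2\alpha_4
 -10\alpha_3^2),\qquad
\mathsf B=2(e_0e_4-4e_1e_3+3e_2^2),\\
\mathsf C&=6(e_0e_2e_4+2e_1e_2e_3-e_0e_3^2-e_1^2e_4-e_2^3).
\end{align*}
Then $I_{10}=\disc f$, and
\[ I_2=-120\mathsf A,\quad I_4=90(75\mathsf B-8\mathsf A^2),\quad
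 I_6=540(16\mathsf A^3-200\mathsf{AB}+375\mathsf C). \]

\subsection{Coordinates for RM-5}\label{sec:coords}
The formulas below come from \cite{EK}, but for us they are only
definitions. Set
\[ I(c,g,h)=(24g+6c^2:9g^2:81g^3+18c^2g^2+36ch:4h^2), \]
and let $\mathcal Y$ be the affine surface
\begin{equation}\label{eq:EK}
 z^2=2\bigl(6250h^2-Mh-27g^3(6g+1)^2\bigr),\qquad M=4500g^2+1350g+108.
\end{equation}
To a pair $(m,n)$ attach $p=m^2-5n^2$ and
\begin{equation}\label{eq:mn}
 g=\frac{p-9}{30},\qquad h=\frac{mp(p-5)+M}{12500},\qquad
 z=\frac{np(p-5)}{50}.
\end{equation}
If $h\ne0$, then $C_{m,n}$ is the complex curve with invariants
$I(1,g,h)$.

\section{Real multiplication from cycles of length five}\label{sec:five}

The recurrence $X_{i-1}X_{i+1}=1+X_i$ has period five. This is familiar
from Gauss's \emph{pentagramma mirificum} and from the work of Lyness
(see \cite{schechtman} for the former). Its logarithmic derivative is a
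linear relation between differentials, and this relation gives the RM.
For $\kappa\in\C^\times$, set
\[ R(X)=X+\frac1{X(1+X)}+\frac{\kappa X}{(1+X)^2}-\frac{X(1+X)}\kappa. \]

\begin{lemma}\label{lem:five}
Let $\rho\ne0$ and $\rho_0$ be constants such that
$C:w^2=\rho R(X)+\rho_0$ has genus $2$. Then
\[ \alpha=\frac{dX}{Xw},\qquad \beta=\frac{dX}{(1+X)w} \]
form a basis of $H^0(C,\Omega^1)$, and $\Jac(C)$ has a Rosati-invariant
endomorphism $T$ with $T^*\alpha=\beta$ and $T^*\beta=\alpha-\beta$.
\end{lemma}

\begin{proof}
If $Y=X(1+X)w$, then $Y^2$ is a sextic in $X$, and $\alpha=(1+X)\,dX/Y$
and $\beta=X\,dX/Y$. This gives the first claim.

For $X_0\ne0,-1$, consider the symmetric equation
\begin{equation}\label{eq:lyness}
 (1+X_0)(1+X_1)(1+X_0+X_1)=\kappa X_0X_1.
\end{equation}
It is quadratic in $X_1$, and the product of its roots is $1+X_0$. Let
$X_1$ be a root. Then $X_1\ne0$, so both sides are nonzero. The numbers
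\[ X_2=\frac{1+X_1}{X_0},\qquad X_3=\frac{1+X_0+X_1}{X_0X_1},\qquad
 X_4=\frac{1+X_0}{X_1} \]
satisfy
\begin{equation}\label{eq:cycle}
 X_{i-1}X_{i+1}=1+X_i\quad(i\in\Z/5\Z),\qquad X_0X_1X_2X_3X_4=\kappa,
\end{equation}
and $X_4$ is the other root. From \eqref{eq:cycle} we get
$\kappa=X_0(1+X_0)X_2X_3$, and also
\begin{equation}\label{eq:two}
 (1+X_1)(1+X_4)=\frac{\kappa X_0}{1+X_0},\qquad X_0X_2X_3=1+X_2+X_3.
\end{equation}
Dividing these by $X_1X_4=1+X_0$ and by $X_2X_3$ respectively gives
\[ \frac{\kappa X_0}{(1+X_0)^2}=1+\frac1{X_1}+\frac1{X_4}+\frac1{1+X_0},
 \qquad X_0-\frac{X_0(1+X_0)}\kappa=\frac1{X_2}+\frac1{X_3}. \]
Hence $R(X_0)=1+\sum_i1/X_i$. Since \eqref{eq:cycle} is cyclically
symmetric, all five values $R(X_i)$ are equal.

The pairs $((X_0,w),(X_1,w))$ satisfying \eqref{eq:lyness} therefore
define a symmetric curve in $C\times C$. Let $T$ be the associated
endomorphism, which is Rosati-invariant by (F1). The fiber over a general
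point $(X_0,w)$ consists of $(X_1,w)$ and $(X_4,w)$. These are distinct
because $1+X_0$ is not a square in $\C(X_0)$. By \eqref{eq:cycle} and
\eqref{eq:two},
\[ T^*\alpha=\frac{d\log(X_1X_4)}w=\beta,\qquad
 T^*\beta=\frac{d\log\bigl((1+X_1)(1+X_4)\bigr)}w=\alpha-\beta.
 \qedhere \]
\end{proof}

\section{Models of curves}

\subsection{Complex models}
Call an RM structure $\theta$ on $C_f$ \emph{diagonal} if
\[ \theta^*\frac{x\,dx}y=\phi\,\frac{x\,dx}y,\qquad
 \theta^*\frac{dx}y=\phi'\,\frac{dx}y. \]

\begin{prop}\label{prop:complex}
Let $f$ be a squarefree complex binary sextic. Then $C_f$ has a diagonal
RM structure if and only if $f\in\calQ$.
\end{prop}

\begin{proof}
Suppose $f\in\calQ$. Rescaling $x$ preserves $\calQ$ and the lines
spanned by $x\,dx/y$ and $dx/y$, so we may assume $f(1)=0$. The sextics
with no $x^4$ or $x^2$ term that vanish at $1$ form a 4-dimensional
space. It contains the following sextics, listed with their coordinates
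$(a,b,c,b',a')$:
\begin{align*}
f_0&=(x-1)^2(x^2+3x+1)^2, &&(1,2,-1,2,1),\\
f_1&=(x-1)(x^2+3x+1)(x+1)(3x^2-x+3), &&(3,4,0,-4,-3),\\
f_2&=(x-1)^3(\phi x-\phi')^3,
 &&(\phi^3,-\tfrac32\phi^2,\tfrac12,-\tfrac32\phi'^2,\phi'^3),\\
f_3&=(x-1)^3(\phi'x-\phi)^3,
 &&(\phi'^3,-\tfrac32\phi'^2,\tfrac12,-\tfrac32\phi^2,\phi^3).
\end{align*}
Put $x=\xi/\xi'$, where $\xi=1+\phi X$ and $\xi'=1+\phi'X$. Then
\begin{gather*}
 \xi-\xi'=\sqrt5X,\qquad \phi\xi-\phi'\xi'=\sqrt5(1+X),\qquad
 \phi'\xi-\phi\xi'=-\sqrt5,\qquad \xi+\xi'=2+X,\\
 \xi^2+3\xi\xi'+\xi'^2=5(1+X),\qquad 3\xi^2-\xi\xi'+3\xi'^2=5(1+X+2X^2),
\end{gather*}
and so
\[ \frac{f_1}{f_0}=\frac2{\sqrt5}\Bigl(X+\frac32+\frac1{X(1+X)}\Bigr),
 \qquad \frac{f_2}{f_0}=X(1+X),\qquad
 \frac{f_3}{f_0}=-\frac X{(1+X)^2}. \]
In particular the $f_j$ are linearly independent, and we can write
$f=\sum\gamma_jf_j$. From the listed coordinates,
\[ 0=aa'+bb'-5c^2=\tfrac{25}4(5\gamma_2\gamma_3-4\gamma_1^2). \]
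We have $\gamma_1\ne0$, as otherwise $(x-1)^2$ would divide $f$. Set
$\rho=2\gamma_1/\sqrt5$, so that $\rho^2=\gamma_2\gamma_3\neq0$, and set
$\kappa=-\gamma_3/\rho$. Then $f/f_0=\rho R(X)+\rho_0$ for a constant
$\rho_0$. Thus $C_f$ is the curve of Lemma~\ref{lem:five}, with
$w=y/((x-1)(x^2+3x+1))$. As $dx=\sqrt5\,dX/\xi'^2$, we find
\[ \frac{x\,dx}y=\frac{\xi\,dX}{5X(1+X)w}=\frac{\alpha-\phi'\beta}5,
 \qquad \frac{dx}y=\frac{\alpha-\phi\beta}5. \]
The endomorphism $\theta=1+T$ multiplies these by $\phi$ and $\phi'$. By
(F1) it satisfies $\theta^2=\theta+1$, so it is a diagonal RM structure.

For the converse, we use the classical description of the sextic by
theta gradients (cf.\ \cite{CFG}). Let $\ell_1(\tau;\cdot),\dots,
\ell_6(\tau;\cdot)$ be the linear terms at $0\in\C^2$ of the odd theta
functions of $A_\tau$. Define a holomorphic map from
$\frakH^2\times\C^2$ to the space of binary sextics by
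\[ \Phi(\tau,\lambda,\lambda')=\prod_{j=1}^6
 \ell_j(\tau;\lambda\xi,\lambda'\xi'). \]
Suppose $C_f$ has a diagonal RM structure, and use (F3) to identify
$\Jac(C_f)$ with some $A_\tau$. The coordinate differentials on $\C^2$
become $\lambda x\,dx/y$ and $\lambda'dx/y$ for some
$\lambda,\lambda'\ne0$. By (F2), the kernels of the $\ell_j$ are spanned
by the vectors $(\lambda\xi,\lambda'\xi')$, where $(\xi:\xi')$ runs over
the roots of $f$. So $f$ is a multiple of $\Phi(\tau,\lambda,\lambda')$,
and by scaling $(\lambda,\lambda')$ we see that $f$ is in the image of
$\Phi$.

It now suffices to show that this image lies in $\calQ$. By the first
half of the proof, it contains the squarefree members of $\calQ$. These
form a 4-dimensional complex manifold, which is nonempty as it contains
$x^6+2x$. A proper analytic subset of the connected 4-dimensional
manifold $\frakH^2\times\C^2$ is a countable union of manifolds of
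dimension at most 3, so its image cannot contain a 4-dimensional
manifold. Hence $\Phi^{-1}(\calQ)=\frakH^2\times\C^2$.
\end{proof}

\subsection{Rational models}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Any genus 2 model $Y^2=F(X)$ over $k$ can be written as
$Y^2=f(\xi,\xi')$ with $\xi=1+\phi X$, $\xi'=1+\phi'X$ and $f$ a
squarefree sextic over $k(\sqrt5)$. Let $\omega_0=dX/Y$ and
$\omega_1=X\,dX/Y$. The substitution $(x,y)=(\xi/\xi',Y/\xi'^3)$
identifies the curve with $C_f$, and gives
\[ x\,dx/y=\sqrt5(\omega_0+\phi\omega_1),\qquad
 dx/y=\sqrt5(\omega_0+\phi'\omega_1). \]
By Proposition~\ref{prop:complex}, we have $f\in\calQ$ if and only if
there is an RM structure with
\begin{equation}\label{eq:companion}
 \theta^*\omega_0=\omega_1,\qquad \theta^*\omega_1=\omega_0+\omega_1.
\end{equation}
Such a $\theta$ is defined over $k$ by (F1).

Conversely, let $C/k$ have an RM structure $\theta$ defined over $k$. By
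(F3), $\theta^*$ is not a scalar. So $H^0(C,\Omega^1)$ has a $k$-basis
$\omega_0$, $\omega_1=\theta^*\omega_0$, and this basis satisfies
\eqref{eq:companion}. The functions $X=\omega_1/\omega_0$ and
$Y=dX/\omega_0$ give a model as above.

Finally, for $f\in\calQ$, the polynomial $f(\xi,\xi')$ lies in $k[X]$
exactly when $f\in\calQ_k$. This is clear if $\sqrt5\in k$. Otherwise it
holds because conjugation over $k$ exchanges $\xi$ and $\xi'$.
\end{proof}

\section{Invariants of the models}

For $f\in\calQ$, set
\begin{equation}\label{eq:pu}
 p=bb',\quad q=aa',\quad u=a^2b'^3,\quad u'=a'^2b^3.
\end{equation}
These satisfy
\begin{equation}\label{eq:rel}
 q=5c^2-p,\qquad uu'=p^3q^2.
\end{equation}
Define $t$, $g$ and $h$ by
\begin{equation}\label{eq:gh}
 t=u+u',\qquad 30g=p-9c^2,\qquad 25000h=t+10cp(p-9c^2)+216c^5.
\end{equation}

An invariant of binary sextics is unchanged by
$(\xi,\xi')\mapsto(\lambda\xi,\lambda^{-1}\xi')$, so on $\calQ$ it is a
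polynomial in $c,p,q,u,u'$. Exchanging $\xi$ and $\xi'$ swaps $u$ with
$u'$, and multiplies an invariant of degree $d$ by $(-1)^d$. By
\eqref{eq:rel}, an invariant of even degree is therefore a polynomial in
$c,p,t$, which have weights $1,2,5$. An invariant of odd degree is
$u-u'$ times such a polynomial.

\begin{prop}\label{prop:inv}
A sextic $f\in\calQ$ is squarefree if and only if $h\ne0$, and in this
case $C_f$ has Igusa--Clebsch invariants $I(c,g,h)$.
\end{prop}

\begin{proof}
We show that $I_{2j}(f)$ is $500^j$ times the corresponding entry of
$I(c,g,h)$. By homogeneity it suffices to do so when $c=1$. In the
notation of Section~\ref{sec:IC},
\[ (\alpha_j)=(a,\tfrac b3,0,\tfrac12,0,\tfrac{b'}3,a'),\qquad
 (e_j)=\tfrac13(-4b,\ ab',\ 7-p,\ a'b,\ -4b'). \]
Hence
\[ \mathsf A=\tfrac53(3-2p),\quad \mathsf B=\tfrac29(7p^2-46p+147),\quad
 \mathsf C=\tfrac29(3p^3-61p^2+329p-343+4t), \]
and
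\begin{align*}
 I_2&=400p-600=500(24g+6),\qquad I_4=2500(p-9)^2=500^2\cdot9g^2,\\
 I_6&=5000(75p^3-1165p^2+5985p-6399+36t)=500^3(81g^3+18g^2+36h).
\end{align*}

The discriminant has weight 10. As a polynomial in $t$ it therefore has
degree at most 2, and the coefficient $\delta$ of $t^2$ is a constant.
The sextic $x^6+2x$ has $(c,p,t)=(0,0,1)$, so
$\delta=\disc(x^6+2x)=2^65^5$. Next, $\calQ$ contains
\begin{equation}\label{eq:sing}
 (x^2+x-1)^2\bigl((r-2)x^2-2x+r+2\bigr),
\end{equation}
which has coordinates $(r-2,r-3,1,-r-3,r+2)$. Here $p=9-r^2$ and
\begin{equation}\label{eq:quintic}
 -u=(r-2)^2(r+3)^3=r^3(r^2-5)+5r^4-45r^2+108,
\end{equation}
while $u'$ is obtained from $u$ by $r\mapsto-r$. Thus $h=0$, and
$u\ne u'$ for general $r$. Deform $(a,a')$ to $(\lambda a,a'/\lambda)$.
This fixes $c$ and $p$, and $dt/d\lambda=2(u-u')\ne0$ at $\lambda=1$.
The discriminant vanishes to order at least 2 at a form with two double
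roots. So for general $p$, the value of $t$ at which $h=0$ is a double
root of the discriminant. Hence
$I_{10}=\delta(25000h)^2=500^5\cdot4h^2$.
\end{proof}

The equation of Elkies and Kumar is just \eqref{eq:rel} in other
variables.

\begin{lemma}\label{lem:EK}
Let $c=1$. The formulas \eqref{eq:gh} and $u-u'=100\sqrt5\,z$ give a
bijection from the solutions of \eqref{eq:rel} with $p\in k$ and $(u,u')$
a conjugate pair onto $\mathcal Y(k)$. Under this bijection $q=-(30g+4)$,
and \eqref{eq:mn} corresponds to
\begin{equation}\label{eq:mu}
 p=m^2-5n^2,\qquad u=p(p-5)(m+n\sqrt5).
\end{equation}
\end{lemma}

\begin{proof}
The formulas say that $p=30g+9$ and $u,u'=12500h-M\pm50\sqrt5\,z$, where
$M=5p^2-45p+108$. Multiply the polynomial identity in \eqref{eq:quintic}
by its image under $r\mapsto-r$, and put $r^2=p$. This gives
\[ M^2-p^3q^2=(p-4)^2(9-p)^3=-25000\cdot27g^3(6g+1)^2. \]
So the equation $(12500h-M)^2-12500z^2=p^3q^2$, divided by $12500$, is
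\eqref{eq:EK}. The last assertion follows by substitution.
\end{proof}

\section{Moduli of curves over $k$}

We can now state and prove the general form of the main result.

\begin{thm}\label{thm:moduli}
A complex genus $2$ curve has a model over $k$ with RM-5 if and only if
its Igusa--Clebsch invariants have one of the following forms:
\begin{enumerate}
\item[(a)] $I(1,g,h)$, where $(z,g,h)\in\mathcal Y(k)$, $h\ne0$ and
$30g+4$ is a norm;
\item[(b)] $(8:1:3:s)$, where $s\in k^\times$ and $s(3125s-8)$ is a
square in $k$;
\item[(c)] $(0:0:0:1)$, provided that $\sqrt5\in k$.
\end{enumerate}
In case \textup{(b)}, $2s$ is automatically a norm.
\end{thm}

\begin{lemma}\label{lem:lift}
Let $c,p,q\in k$ and a conjugate pair $(u,u')$ satisfy \eqref{eq:rel}.
They arise from some $f\in\calQ_k$ via \eqref{eq:pu} if and only if $q$
is a norm.
\end{lemma}

\begin{proof}
The condition is necessary because $q=aa'$. Suppose that $q=\eta\eta'$
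for a conjugate pair $(\eta,\eta')$. If $uu'\ne0$, put
$(\mu,\mu')=(u,u')/(pq)$, so that $\mu\mu'=p$. Take
\[ a=\frac{\mu\eta^2}{\mu'\eta'},\qquad b=\frac{\mu\eta}{\eta'}, \]
and define $a',b'$ by exchanging primed and unprimed letters. Then
$aa'=q$, $bb'=p$ and $a^2b'^3=\mu pq=u$, and likewise for $u'$.

If $u=u'=0$, then $\{p,q\}=\{0,5c^2\}$. Take the two pairs to be $(0,0)$
and $c\,(5+2\sqrt5,5-2\sqrt5)$ in the appropriate order. In the remaining
case, say $u\ne0=u'$, we must have $\sqrt5\in k$, and we take
$(a,a',b,b')=(1/u,qu,p/u,u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moduli}]
Combine Theorem~\ref{thm:model}, Proposition~\ref{prop:inv} and
Lemma~\ref{lem:lift}. The invariants that occur are the $I(c,g,h)$ with
$h\ne0$ that come from data as in Lemma~\ref{lem:lift} with $q$ a norm.
After scaling $f$, we have $c=1$ or $c=0$. If $c=1$, then
Lemma~\ref{lem:EK} gives exactly case (a).

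If $c=0$ and $p\ne0$, then $uu'=p^5$ and $I(0,g,h)=(8:1:3:s)$, where
\begin{equation}\label{eq:s}
 s=\frac{2t^2}{3125p^5},\qquad
 s(3125s-8)=\Bigl(\frac{2t(u-u')}{25\sqrt5\,p^5}\Bigr)^2.
\end{equation}
As $(u-u')/\sqrt5\in k$, we are in case (b). Conversely, suppose that
$s\ne0$ and $s(3125s-8)=r^2$ with $r,s\in k$. Then $40s=(125s)^2-5r^2$
is a norm, and hence so are $2s$ and $-40s$. The data $c=0$, $p=40s$ and
$u,u'=p^2(125s\pm r\sqrt5)$ give this value of $s$.

If $c=p=0$, the invariants are $(0:0:0:1)$. Here we need a conjugate
pair with $uu'=0$ and $u+u'\ne0$, and one exists exactly when
$\sqrt5\in k$.
\end{proof}

\subsection{Passing to the coordinates $(m,n)$}
For Theorem~\ref{thm:main} it remains to see that, over $\Q$, the
invariants determine the parameters. We do this by a direct comparison,
as in \cite[Section~2.3]{CM}.

\begin{lemma}\label{lem:unique}
Let $(z,g,h)\in\mathcal Y(\Q)$ with $h\ne0$. Suppose that
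$I(1,g,h)=I(c_1,g_1,h_1)$, where either $c_1=0$, or $c_1=1$ and
$(g_1,h_1)$ comes from $\mathcal Y(\Q)$. Then $(c_1,g_1,h_1)=(1,g,h)$.
\end{lemma}

\begin{proof}
Rescale $(c_1,g_1,h_1)$ over $\C$, with weights $1,2,5$, so that the
four entries of $I$ agree exactly. Rescaling by $-1$ if necessary, we get
a triple $(v,\pm g,h)$. If its middle entry is $g$, then $I_2$ and $I_6$
give $v=1$, and we are done. Otherwise $g\ne0$, and they give $v^2=1+8g$
and $h=g^2(v+1)/16$. So $v$ is rational and $v\ne-1$. Now \eqref{eq:EK}
reads
\begin{align*}
 \frac{2^{12}z^2}{g^2(v+1)}
 &=3125(v-1)^2(v+1)^3-32(1125v^4+450v^2+153)\\
 &\qquad-1728(v-1)(3v^2+1)^2\\
 &=-(v+1)(17v-1)^2(43v^2+22v+43).
\end{align*}
The last factor is positive, so $z^2\ge0$ forces $v=1/17$. Then
$c_1\ne0$, and we may exchange the two triples. This replaces $v$ by
$1/v=17$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
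By Lemma~\ref{lem:EK}, the pair $(m,n)$ gives a point of
$\mathcal Y(\Q)$ with $30g+4=m^2-5n^2-5$. So (1) follows from
Theorem~\ref{thm:moduli} and Lemma~\ref{lem:unique}.

For (2), we check that every point of $\mathcal Y(\Q)$ has the form
\eqref{eq:mu}. If $p\ne0,5$, then $u/(p(p-5))$ has norm $p$, and we take
it to be $m+n\sqrt5$. If $p=0$ or $5$, then $u=0$, and we take
$(m,n)=(0,0)$ or $(5,2)$.

For (3), the curve determines $p$ and $t=2mp(p-5)$ by
Lemma~\ref{lem:unique}. These determine $m$ and $n^2$ when $p\ne0,5$,
while $p=0$ forces $m=n=0$.
\end{proof}

This completes the proof of the main results. The next two subsections
recover the supplementary statements in \cite{CM}.

\subsection{Extra automorphisms}\label{sec:aut}
The reduced automorphism group is $\Aut_\C(C_f)$ modulo the
hyperelliptic involution. By the work of Clebsch and Bolza (see
\cite{igusa,mestre}), there is an invariant $E$ of degree 15 such that
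this group contains an involution exactly when $E(f)=0$. If $E(f)\ne0$
the group is trivial, except that it has order 5 for the invariants
$(0:0:0:1)$.

\begin{prop}\label{prop:aut}
For $(z,g,h)\in\mathcal Y(k)$ with $h\ne0$, the reduced automorphism
group of the curve with invariants $I(1,g,h)$ is nontrivial exactly when
$z(8h-9g^2)=0$. In this case it contains an involution, and $30g+4$ is a
norm. In case \textup{(b)} of Theorem~\ref{thm:moduli}, the group
contains an involution if $s=8/3125$ and is trivial otherwise.
\end{prop}

\begin{proof}
On $\calQ$ we have $E=(u-u')E_1(c,p,t)$ with $E_1$ of weight 10, and
$E_1\ne0$ because $E(x^6+2x)\ne0$. Two general binary quadratics can be
diagonalized simultaneously, so $E$ vanishes on every cubic form in two
quadratics. This applies to the family \eqref{eq:sing}, on which $h=0$.
It also applies to
\[ (r+11)P_1^3+4(r+3)P_1^2P_2+4(r-3)P_1P_2^2+(r-11)P_2^3, \]
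where $P_1=x^2+2x$ and $P_2=1-2x$. This is the point
$(r+11,21-r,8,21+r,r-11)$ of $\calQ$. It has $30g=-(r^2+135)$ and
$t=170r^4+91980r^2+2241162$, so $100h=(r^2+135)^2$ and $8h=9cg^2$.

In both families $p/c^2$ varies and $u\ne u'$ in general. Hence $E_1$ is
divisible by $h$ and by $8h-9cg^2$, both of which are linear in $t$. By
weight, $E$ is a nonzero constant times $(u-u')h(8h-9cg^2)$. With
\eqref{eq:s}, this gives the claims about automorphisms.

If $z=0$, then $u\in k$ and $u^2=p^3q^2$. So $p=5$ or $p$ is a square in
$k$, and in either case $p-5$ is a norm. If $8h=9g^2$, then
\eqref{eq:EK} becomes $z^2=-\frac{27}{16}g^2(3g-4)^2(128g+9)$. For
$z\ne0$ this gives $-3(128g+9)=r^2$ with $r\in k$, and then
$30g+4=(11^2-5r^2)/8^2$.
\end{proof}

\begin{rem}
The six cases of \cite[Theorem~5.1]{CM} are obtained as follows. Our case
(a) splits into their cases (1), (3) and (4), according as
$z(8h-9g^2)\ne0$, $8h=9g^2$ or $z=0$. When $z=0$, the identity
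\eqref{eq:quintic} gives $30g=m^2-9$ and $12500h=(m-2)^2(m+3)^3$, with
$m\in k$ or $m=\sqrt5$. Our case (b) splits into their (2) and (5), and
our (c) is their (6). In their cases (1) and (2), all models over $k$
are quadratic twists of one another, so all of them have RM-5. No
hypothesis on the endomorphism ring is needed.
\end{rem}

\subsection{The Mestre obstruction}
The norm condition is still necessary if one asks only for a model of
the curve.

\begin{prop}
Let $(z,g,h)\in\mathcal Y(k)$ with $h\ne0$. If a curve $C/k$ has
invariants $I(1,g,h)$, then $30g+4$ is a norm.
\end{prop}

\begin{proof}
Let $p,q,u,u'$ be as in Lemma~\ref{lem:EK}. We may assume $pq\ne0$, and
by Proposition~\ref{prop:aut} that $\Aut_\C(C)$ acts on $\Jac(C)$ by
$\pm1$. Lemma~\ref{lem:lift} over $\C$ gives $f\in\calQ$ with these data
and $c=1$. Any other choice $f_1$ equals $\lambda^{-3}f(\lambda x)$,
where $\lambda=a_1b/(ab_1)$. So the diagonal RM structure of $C_f$
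transports to an RM structure $\theta$ on $C$ that depends on no choices.

Let $\sigma\in\Aut(\C/k)$. Then $\theta^\sigma$ comes from the diagonal
RM structure for $f^\sigma(\xi,\xi')$ if $\sigma$ fixes $\sqrt5$, and for
$f^\sigma(\xi',\xi)$ if not. In each case this sextic has the same data
as $f$. Hence $\theta$ is defined over $k$. By the proof of
Theorem~\ref{thm:model}, $\theta$ is diagonal for some
$f_2\in\calQ_k$. The eigendifferentials determine $x$ up to scaling, so
$f_2=f(\lambda\xi,\lambda'\xi')$ for some $\lambda,\lambda'\neq0$.
Therefore $q=a_2a_2'/c_2^2$ is a norm.
\end{proof}

\section{Relation to known families}

Mestre's family \cite{mestre:family}, in the form recorded in
\cite[Section~7.1]{CM}, is
\[ y^2=x\bigl(x^2(x-1)^3+A(x-1)(x^3-x-1)+A^2x^2+Bx(x-1)^2\bigr). \]
Putting $x=-X$ and $y=X(1+X)w$ turns it into $w^2=-AR(X)+A+B$ with
$\kappa=A$, which is a curve as in Lemma~\ref{lem:five}.

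The family of Kumar and Mukamel \cite{KM} is the slice $a=1$, $b'=5c^2$
of $\calQ$. The model in \cite[Proposition~6.3]{CM} is the point
\[ (a,b,c,b',a')=(\mu'^2,\ -p\mu',\ pq,\ -pq^2\mu,\ q^3\mu^2) \]
of $\calQ$, where now $\mu,\mu'=m\pm n\sqrt5$, $p=\mu\mu'$ and $q=5-p$.
Both normalizations treat $\xi$ and $\xi'$ differently. The whole quadric
is symmetric in them, and this is what lets one descend from
$k(\sqrt5)$ to $k$ by inspection.

\end{document}
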